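\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Polarization-insensitive frequency conversion at the noise limit
for entanglement between atoms and a telecom photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atomic memories are linked to telecom fibers by polarization-insensitive
frequency converters, whose pump light adds noise photons that degrade the
atom-photon entanglement. Here we determine theoretically how small this noise
can be, for a given nonlinear medium, over all arrangements of passive optics.
The converters in present use send the input photon through the crystal once.
We prove that all such devices share a noise floor which no filter, pump cavity
or output cavity can lower. We then show that one mirror and one wave plate take
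the Sagnac converter below this floor while keeping it polarization insensitive.
For an assumed round-trip loss of 2\%, the signal-to-noise ratio exceeds the
single-pass optimum by a factor of at least 21 on resonance, and at least 7.5 for
a photon with the natural Rb linewidth. We also derive the limits that absorption
and bandwidth impose on every passive converter, and construct converters showing
that both are sharp. The absorption limit gives the best atom-photon fidelity
available at each conversion efficiency.
\end{abstract}

\maketitle

Quantum frequency conversion~\cite{Kumar} (QFC) moves a photon to another
wavelength together with the qubit that it carries. An efficient crystal converts
only one polarization, so Ikuta \emph{et al.}~\cite{Ikuta} placed a lithium
niobate waveguide in a Sagnac loop. They obtained entanglement between a Rb
ensemble and a 1522-nm photon with a fidelity of $0.69\pm0.07$, compared with
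$0.78\pm0.05$ without conversion. Polarization-preserving QFC was developed in
parallel for ions~\cite{Bock}. It has since reached an external efficiency of
57\%~\cite{vanLeent} and a process fidelity above 99.9\%~\cite{Arenskotter}, and
the Sagnac design is still used in the network experiments of
2026~\cite{Buki,Fabitha,Hartung}. The main error that a well-aligned converter
adds is now the light scattered from its pump~\cite{Pelc,Maring}.

This noise has been reduced by narrow filters and a careful choice of
wavelength~\cite{vanLeent,Buki}, by cooling~\cite{Kuo}, by two-stage
conversion~\cite{Esfandyarpour}, by a bulk crystal in a pump cavity~\cite{Mann},
and by a cavity for the converted light~\cite{Murakami}. Resonating the input
light is also a known idea. It has been used for a single
polarization~\cite{Samblowski,Li}, and Mann \emph{et al.}~\cite{Mann} suggested
it as a way to lower the pump power and hence the noise. On the theoretical side,
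efficiency and added noise are standard figures of merit~\cite{Zeuthen}, and the
efficiency-bandwidth product of cavity transducers has been bounded at a given
pump strength~\cite{Shi}. To our knowledge, however, the least noise that a given
medium permits has not been determined. In this letter we first prove three limits
on the noise. We then describe a polarization-insensitive converter that is
quieter than any single-pass device made from the same crystal, show that the
three limits are sharp, and apply them to atom-photon entanglement. All results
are analytical.

\section*{Results}

{\bf Polarization-insensitive QFC with pump-induced noise.}
We begin with one spatial mode crossing a pumped crystal in one direction, which
we call a channel. At detuning $\omega$, the amplitudes of the upper (input) and
lower (telecom) frequency modes obey
\begin{equation}
\partial_z a_u=k_u a_u-g a_l,\qquad
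\partial_z a_l=k_l a_l+g^*a_u+f. \label{eq:model}
\end{equation}
The coupling $g(z)$ is proportional to the pump amplitude. We take
$k_u=i\omega/v+i\Delta_u(z)-\alpha_u(z)/2$ and
$k_l=i\Delta_l(z,\omega)-\alpha_l(z)/2$, where $v$ is the group velocity of the
input and $\Delta_u,\Delta_l$ are arbitrary real functions. The losses satisfy
$\alpha_u\ge\alpha$ and $\alpha_l\ge0$, with $\alpha$ the absorption coefficient
of the medium at the input wavelength. Vacuum terms do not contribute to photon
counts and are omitted. For $k_u=k_l=f=0$ and constant $g$, Eq.~(\ref{eq:model})
gives the frequency-domain beamsplitter of Ref.~\cite{Ikuta}.

The source $f$ describes pump scattering, as in the model of Maring
\emph{et al.}~\cite{Maring}. It has zero mean, is uncorrelated with the input and
between channels, and satisfies
\[
\langle f^\dagger(z,\omega)f(z',\omega')\rangle
=2\pi\gamma(z)\,\delta(z-z')\,\delta(\omega-\omega').
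\]
Both $\gamma$ and $|g|^2$ are proportional to the local pump intensity, so we
write
\begin{equation}
\gamma(z)=\nu\,|g(z)|^2. \label{eq:nu}
\end{equation}
The length $\nu$ depends on the material, wavelengths, temperature and mode
shapes. It does not depend on the pump power or on a common rescaling of the beam
sizes. All comparisons below are at equal $\nu$. The lower bounds remain valid if
there is further noise.

Now take any finite number of channels, of lengths $L_j$, and connect them by
arbitrary passive, time-independent linear optics. We collect the amplitudes at
the entrances and exits into column vectors $a(0)$ and $a(L)$. Then
\begin{gather}
a_u(0)=S_u a_u(L)+Pa_{\rm in},\nonumber\\
a_l(0)=S_l a_l(L),\qquad a_{\rm out}=Qa_l(L), \label{eq:net}
\end{gather}
where $a_{\rm in}$ and $a_{\rm out}$ each have a horizontal (H) and a vertical
(V) component. Passivity means
\begin{equation}
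S_uS_u^\dagger+PP^\dagger\le I,\qquad
S_l^\dagger S_l+Q^\dagger Q\le I. \label{eq:passive}
\end{equation}
Causality means that $S_u(\omega)$ extends to an analytic contraction in
$\operatorname{Im}\omega>0$. We assume that the steady state is unique, both as
it stands and with $g$ set to zero. The pump optics only determine $g(z)$ and are
unrestricted. Interferometers, filters and cavities at any of the three
wavelengths are all included.

We call the converter polarization insensitive if its $2\times2$ conversion
matrix is $\sqrt{\eta}$ times a unitary matrix. Let $n$ be the number of output
noise photons per second and per hertz in one polarization, averaged over the two
polarizations. Every such converter obeys the following limits.

(a) \emph{Single-pass limit.} If the input light makes one pass through a length
$L$, so that $S_u=0$ and $L_j\le L$, then
\begin{equation}
n\ge\nu\eta/L. \label{eq:a}
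\end{equation}

(b) \emph{Absorption limit.} For any arrangement,
\begin{equation}
n\ge n_{\min}(\eta)=\nu\alpha\times
\begin{cases}
\eta, & \eta\le1/2,\\[2pt]
\dfrac{1}{4(1-\eta)}, & 1/2\le\eta<1.
\end{cases} \label{eq:b}
\end{equation}

(c) \emph{Bandwidth limit.} For any arrangement and any interval $\mathcal I$ of
detunings of length $2\pi B$,
\begin{equation}
\frac1B\int_{\mathcal I}\frac{\eta}{n}\,\frac{d\omega}{2\pi}
\le\frac1{2\nu}\sum_j\Big(L_j+\frac vB\Big), \label{eq:c}
\end{equation}
where $\eta/n$ is read as zero if $\eta=0$. For one crystal used in two
directions, the right side is $(L+v/B)/\nu$.

The converters of Refs.~\cite{Ikuta,Bock,vanLeent,Arenskotter,Buki,Fabitha,Hartung}
belong to class (a). So do polarization-insensitive versions of the pump-cavity
and output-cavity devices of Refs.~\cite{Mann,Murakami}.

{\bf Derivation of the limits.}
Fix an output polarization $\bm e$. Let the row vectors $U(z)$ and $W(z)$ solve
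the adjoint problem
\begin{gather}
-\partial_zU=k_uU+g^*W,\qquad -\partial_zW=k_lW-gU,\label{eq:adj}\\
U(L)=U(0)S_u,\qquad W(L)=W(0)S_l+\bm e^\dagger Q. \label{eq:adjbc}
\end{gather}
It has a unique solution because the original problem does. From here on,
$\int$ without a variable means integration over $z$ and summation over the
channels. In each channel, $\partial_z(Ua_u+Wa_l)=Wf$. Integrating and using
Eqs.~(\ref{eq:net}) and (\ref{eq:adjbc}) gives
$\bm e^\dagger a_{\rm out}=U(0)Pa_{\rm in}+\int Wf$. The efficiency and the noise
in polarization $\bm e$ are therefore
\begin{equation}
\eta=\|U(0)P\|^2,\qquad n_{\bm e}=\nu N,\qquad N=\int|gW|^2. \label{eq:etan}
\end{equation}
We may assume $\eta>0$.

We prove (b) first, for which we may take $\alpha>0$. Put $A=\int|U|^2$ and
$J=2\re\int U^*g^*W$. Integrating $\partial_z|U|^2$ and $\partial_z|W|^2$ gives
\begin{align*}
\|U(0)\|^2-\|U(L)\|^2&\le J-\alpha A,\\
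\|W(L)\|^2-\|W(0)\|^2&\ge J.
\end{align*}
By Eqs.~(\ref{eq:passive}) and (\ref{eq:adjbc}), the first difference is at least
$\eta$ and the second is at most 1. The Cauchy-Schwarz inequality gives
$J\le2\sqrt{AN}$. Hence
\begin{equation}
\eta+\alpha A\le\min\{1,\,2\sqrt{AN}\}.
\end{equation}
In terms of $\ell=\alpha A$, this reads
\begin{equation}
N\ge\alpha\,\frac{(\eta+\ell)^2}{4\ell},\qquad 0<\ell\le1-\eta. \label{eq:ell}
\end{equation}
The right side is smallest at $\ell=\min\{\eta,1-\eta\}$. This proves
Eq.~(\ref{eq:b}) for each output polarization.

For (a) and (c), let $u(z)$ be the field that a unit input of polarization
$\bm d$ produces when $g$ is set to zero. It satisfies $\partial_zu=k_uu$ and
$u(0)=S_uu(L)+P\bm d$. The quantity $D_{\bm d}=\int|u|^2$ is the effective
distance that the photon travels in the unpumped crystal. Integrating
$\partial_z(Uu)=-g^*Wu$ gives
\begin{equation}
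U(0)P\bm d=\int g^*Wu,
\end{equation}
which is exact at any pump power. Choose $\bm e$ to be the polarization into
which $\bm d$ is converted. The left side then has modulus $\sqrt\eta$, and the
Cauchy-Schwarz inequality gives $n_{\bm e}\ge\nu\eta/D_{\bm d}$. The images of H
and V are orthogonal, so
\begin{equation}
n\ge\frac{\nu\eta}2\Big(\frac1{D_H}+\frac1{D_V}\Big)
\ge\frac{2\nu\eta}{D_H+D_V}. \label{eq:dwell}
\end{equation}
Neither the pump nor the telecom optics enter $D_{\bm d}$. If $S_u=0$, then
$D_{\bm d}\le L\|P\bm d\|^2\le L$, which proves (a).

Limit (c) is a causality constraint in the spirit of Fano's matching
bound~\cite{Fano}. Let $E$ be the diagonal matrix of propagation through the
unpumped channels. Its entries are $c_je^{i\omega\tau_j}$, where $\tau_j=L_j/v$
and the $c_j$ are constants with $|c_j|\le1$. Suppose first that all $|c_j|<1$.
Put $T=S_uE$, $G=(I-T)^{-1}$ and $X=GP$. Then $u(0)=X\bm d$, and
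\begin{equation}
D_H+D_V\le\sum_jL_j(XX^\dagger)_{jj}. \label{eq:DX}
\end{equation}
Since $PP^\dagger\le I-S_uS_u^\dagger\le I-TT^\dagger$, we have
\[
XX^\dagger\le G(I-TT^\dagger)G^\dagger=G+G^\dagger-I.
\]
Substituting $G=I+GS_uE$ gives
\begin{equation}
0\le(XX^\dagger)_{jj}\le
1+2\re\big[c_j(GS_u)_{jj}\,e^{i\omega\tau_j}\big]. \label{eq:XX}
\end{equation}
The function $(GS_u)_{jj}$ is bounded and analytic in the upper half plane.

We now use Selberg's majorant, the standard tool of the large
sieve~\cite{Vaaler}. For every $\tau>0$ there is an integrable function
$\chi(\omega)\ge0$ such that $\chi\ge1$ on $\mathcal I$, the transform
$\int\chi\,e^{-i\omega t}d\omega$ vanishes for $|t|\ge\tau$, and
$\int\chi\,d\omega/2\pi=B+1/\tau$. Take $\tau=\tau_j$. The function
$\chi e^{i\omega\tau_j}$ belongs to the Hardy space $H^1$ of the upper half
plane, and so does its product with $(GS_u)_{jj}$. Functions in $H^1$ have zero
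integral. Multiplying Eq.~(\ref{eq:XX}) by $\chi$ and integrating therefore gives
\begin{equation}
\int_{\mathcal I}(XX^\dagger)_{jj}\,\frac{d\omega}{2\pi}\le B+\frac v{L_j}.
\label{eq:sum}
\end{equation}
If some $|c_j|=1$, we multiply $E$ by a constant below one, let the constant tend
to one, and apply Fatou's lemma. Equations~(\ref{eq:dwell}), (\ref{eq:DX}) and
(\ref{eq:sum}) prove (c).

{\bf Sagnac converter below the single-pass limit.}
By Eq.~(\ref{eq:dwell}), a converter can beat (a) only if the input photon
crosses the crystal repeatedly. This must be arranged for both polarizations at
once. In the converter of Ref.~\cite{Ikuta}, a polarizing beamsplitter (PBS)
sends H and V in opposite directions around a loop that holds a half-wave plate
and the crystal. Unconverted light leaves by the port where it entered, with H
and V exchanged. By reciprocity, the two exchange amplitudes are equal.

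We add a partially reflecting mirror and a quarter-wave plate (QWP) at $45^\circ$
to the input line. They stand ahead of the dichroic mirrors (DMs) that inject the
pump and extract the telecom photon:
\[
\text{input}\to\text{mirror}\rightleftarrows\text{QWP}
\rightleftarrows\text{DMs}\rightleftarrows\text{PBS and loop}.
\]
The double pass through the QWP exchanges H and V a second time. Each direction
of the loop is thus fed back into itself with the same amplitude and phase, and
$S_u$ is a multiple of the identity. With equal pump powers and equal losses in
the two arms, the conversion matrix is a scalar function of $\omega$ times a
fixed unitary matrix. The converter is therefore polarization insensitive at
every detuning. The two polarizations share all paths, so a drift of the cavity
length produces no relative phase.

It suffices to analyze one direction. We take a uniform real $g$ with
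$\theta=gL<\pi/2$, and $k_u=k_l=k$ with $\re k=-\alpha/2$. This describes
detunings well inside the phase-matching bandwidth, with equal crystal loss at
the two wavelengths. Let $r$ be the amplitude reflectance of the mirror and $q$
the one-way amplitude transmittance between mirror and crystal. The round-trip
loss, excluding the mirror and the conversion, is $\epsilon=1-\rho^2$ with
$\rho=q^2e^{-\alpha L/2}$. Telecom losses after the crystal scale $\eta$ and $n$
equally, so we set $Q=1$ and $S_l=0$.

Put $w=r\rho\,e^{i\omega\tau_R}$, where $\tau_R$ is the round-trip time, and let
$s=L-z$. The solution of Eqs.~(\ref{eq:adj}) and (\ref{eq:adjbc}) is
\begin{align}
U&=e^{ks}(U_0\cos gs+\sin gs),\qquad
U_0=\frac{w\sin\theta}{1-w\cos\theta},\nonumber\\
W&=e^{ks}(\cos gs-U_0\sin gs)\nonumber\\
&=e^{ks}\,\frac{\cos(\theta-gz)-w\cos gz}{1-w\cos\theta}. \label{eq:W}
\end{align}
Equation~(\ref{eq:etan}) then gives
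\begin{equation}
\eta(\omega)=\frac{q^2e^{-\alpha L}(1-r^2)\sin^2\theta}{|1-w\cos\theta|^2}.
\label{eq:airy}
\end{equation}
For a target efficiency $\eta_0<1$, we choose the mirror and the pump power by
\begin{equation}
r=\rho\cos\theta,\qquad
\tan^2\theta=\kappa\equiv\frac{\epsilon\,\eta_0}{1-\eta_0}. \label{eq:design}
\end{equation}

On resonance, $1-w\cos\theta=1-r^2=\sin^2\theta+\epsilon\cos^2\theta$. It follows
that $\eta(0)=q^2e^{-\alpha L}\eta_0\ge(1-\epsilon)\eta_0$ and
\[
|W|\le(1-\eta_0)\frac{\cos gz}{\cos\theta}+\eta_0\frac{\sin gz}{\sin\theta}
\le\frac{1-\eta_0+\eta_0z/L}{\cos\theta},
\]
where we used $\sin gz\le gz$ and $\theta\le\tan\theta$. Integrating $g^2|W|^2$
and using $\theta^2/\cos^2\theta\le\kappa(1+\kappa)$, we obtain
\begin{equation}
\frac{n(0)}{\eta(0)}\le\frac{\nu}{L}\,
\frac{\epsilon\,(1+\kappa)(1-\eta_0+\eta_0^2/3)}{(1-\epsilon)(1-\eta_0)}.
\label{eq:gain}
\end{equation}
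At fixed $\eta_0$, the noise is thus a fraction of order $\epsilon$ of the
single-pass limit.

This simple device is also close to the best possible. Suppose that the crystal
is the only loss, so that $\epsilon=1-e^{-\alpha L}$, and let $\alpha L\to0$. The
ratio of Eq.~(\ref{eq:gain}) to $n_{\min}/\eta$ tends to
$\frac43[1-(1-\eta)^3]$ for $\eta\ge1/2$, and to $1+\eta^2/[3(1-\eta)]$ for
$\eta\le1/2$. Neither exceeds $4/3$.

A real photon has a finite linewidth, so we also need bounds off resonance. Since
$|1-r^2e^{i\varphi}|^2\le(1-r^2)^2+r^2\varphi^2$, the efficiency in
Eq.~(\ref{eq:airy}) lies above a Lorentzian of height $\eta(0)$ and full width
$B_c=(1-r^2)/(\pi r\tau_R)$ in hertz. A photon with a Lorentzian spectrum of full
width $B_a$ is therefore converted with probability at least
\begin{equation}
\bar\eta=(1-\epsilon)\,\eta_0\,\frac{B_c}{B_c+B_a}. \label{eq:etabar}
\end{equation}
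For the noise, note that $|w|\le\cos\theta$. The map $w\mapsto U_0$ sends this
disk to a disk centered on the real axis, whose real diameter lies in
$[-\tan\theta,\cot\theta]$. Hence $|\cos gs-U_0\sin gs|$ is at most the larger of
its values at $-\tan\theta$ and $\cot\theta$. These are $\cos gz/\cos\theta$ and
$\sin gz/\sin\theta$, and both are at most $1/\cos\theta$. At every detuning,
\begin{equation}
n(\omega)\le\frac{\nu}{L}\,\kappa(1+\kappa). \label{eq:nall}
\end{equation}

We compare this with a single-pass converter of flat response that sits exactly
on the floor (a). Both are followed by the same filter and by a time gate that
contains the photon. By Eqs.~(\ref{eq:etabar}) and (\ref{eq:nall}), the
signal-to-noise ratio improves by a factor of at least
$\bar\eta/[\kappa(1+\kappa)]$. This holds for any filter whose transmittance
decreases with $|\omega|$, because two decreasing functions of $|\omega|$ are
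positively correlated under the photon spectrum. Table~\ref{tab} gives examples.

\begin{table}[t]
\caption{Guaranteed efficiency, and guaranteed gain in signal-to-noise ratio over
the single-pass limit for the same $\nu$ and $L$. The entries are values of the
closed-form bounds, rounded down. The losses $\epsilon$ and the round-trip time
$\tau_R=1$~ns are assumptions. The last two columns use the Rb linewidth
$B_a=6.1$~MHz. Efficiencies exclude input mode matching, output coupling and
filtering.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 & & & \multicolumn{2}{c}{On resonance} & \multicolumn{2}{c}{Rb photon}\\
$\epsilon$ & $\eta_0$ & $B_c$ (MHz) & $\eta(0)$ & gain & $\bar\eta$ & gain\\
\hline
1\% & 0.8 & 15 & 0.79 & 46 & 0.57 & 13\\
1\% & 0.9 & 30 & 0.89 & 24 & 0.74 & 7.5\\
2\% & 0.8 & 30 & 0.78 & 21 & 0.65 & 7.5\\
5\% & 0.8 & 74 & 0.76 & 7.6 & 0.70 & 2.9\\
\end{tabular}
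\end{ruledtabular}
\end{table}

{\bf Converters that reach the limits.}
We now use ideal optics to show that the three limits are sharp. Each
construction is given for one channel. The loop and the QWP apply it to both
polarizations, with a second QWP in the telecom line when that light is also fed
back.

For (b), we keep the single mirror and let the pump intensity vary along the
crystal. Take $\omega=0$, $q=1$, $k_u=-\alpha/2$ and $k_l=0$. Given $\eta$ and
$0<\ell<1-\eta$, put $\lambda=\alpha(\eta+\ell)/(2\ell)$. As functions of
$s=L-z$, define
\begin{gather}
U=U_0e^{(\lambda-\alpha/2)s},\qquad
W=\Big(1-2\lambda\int_0^sU^2ds'\Big)^{1/2},\nonumber\\
g=\lambda U/W,
\end{gather}
with $U_0>0$ fixed by $A=\ell/\alpha$. Since $W^2\ge1-\eta-\ell>0$, the coupling
$g$ is bounded. Substitution verifies Eq.~(\ref{eq:adj}), and
Eq.~(\ref{eq:adjbc}) holds for $r=e^{-(\lambda-\alpha/2)L}<1$. The efficiency is
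\[
(1-r^2)U^2|_{s=L}=U^2|_{s=L}-U_0^2=(2\lambda-\alpha)A=\eta.
\]
Moreover $N=\lambda^2A=\alpha(\eta+\ell)^2/(4\ell)$, which is equality in
Eq.~(\ref{eq:ell}). The choice $\ell=\eta$ attains $n_{\min}$ for $\eta<1/2$, and
$\ell\to1-\eta$ approaches it for $\eta\ge1/2$. Thus $n_{\min}(\eta)$ is the exact
infimum of the noise, for every crystal length.

For (a) and (c), take a lossless, uniformly pumped crystal with
$k_u=k_l=i\omega/v$. We close the input and telecom paths with lossless two-port
filters whose amplitude reflectances are $r_u(\omega)$ and $r_l(\omega)$. Put
$\tau=L/v$ and $\sigma_{u,l}=r_{u,l}e^{i\omega\tau}$. The adjoint solution is
Eq.~(\ref{eq:W}) with $w=\sigma_u$, multiplied by
\[
W(L)=\frac{Q\,(1-\sigma_u\cos\theta)}
{1-(\sigma_u+\sigma_l)\cos\theta+\sigma_u\sigma_l}.
\]
Here $|Q|^2=1-|\sigma_l|^2$ and $|P|^2=1-|\sigma_u|^2$. In the variables
$Z=(1+\sigma_u)/(1-\sigma_u)$, $Y=(1-\sigma_l)/(1+\sigma_l)$ and
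$h=\tan(\theta/2)$, the efficiency becomes
\begin{equation}
\eta=\frac{4h^2\re Z\,\re Y}{|Y+h^2Z|^2}. \label{eq:etaZY}
\end{equation}
With $y=gz-\theta/2$, the numerator in Eq.~(\ref{eq:W}) equals
$(1-\sigma_u)[\cos\frac\theta2\cos y+Z\sin\frac\theta2\sin y]$. The cross term in
its squared modulus is odd in $y$ and integrates to zero, leaving
\begin{equation}
\frac n\eta=\frac{\nu}{L\re Z}\left[
\frac{\theta(\theta+\sin\theta)}{8\sin^2(\theta/2)}
+|Z|^2\frac{\theta(\theta-\sin\theta)}{8\cos^2(\theta/2)}\right].
\label{eq:nZY}
\end{equation}
For small $\theta$, the bracket is $1+O(\theta^4)+O(|Z|^2\theta^4)$.

For a single pass of the input, $Z=1$. A telecom mirror with $Y=h^2$ on resonance
gives $\eta=1$, and $n\to\nu/L$ as $\theta\to0$. Hence (a) is sharp. The ideal
form of the usual converter has $Z=Y=1$ and $\theta=\pi/2$, which gives
$n=\pi^2\nu/(8L)$. It is already within 24\% of the floor of its class.

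For (c), we consider $B\ll v/L$. We measure time in units of $1/B$, so that the
band is $|\omega|\le\pi$ and $\tau\to0$. Fix $\Omega>\pi$ and an integer $m\ge1$.
Let $\zeta(\omega)$ be the rational function that is analytic in the closed upper
half plane, vanishes at infinity, and on the real axis satisfies
\[
\re\zeta=\frac{R}{1+(\omega/\Omega)^{2m}},\qquad
\int\re\zeta\,d\omega=2\pi.
\]
The second condition fixes $R$. For $\operatorname{Im}\omega>0$ we have
$\zeta(\omega)=(i/\pi)\int\re\zeta(\omega')\,d\omega'/(\omega-\omega')$, so
$0<\re\zeta\le R$ there, and $\zeta\sim2i/\omega$ at infinity. It follows that
$\Gamma=1/\zeta+i\omega/2$ is bounded and analytic in the upper half plane. Its
real part is positive on the real axis, and hence throughout the half plane.
Therefore
\begin{equation}
r_u=\frac{1-\tau\Gamma}{1+\tau\Gamma},\qquad
r_l=\frac{1-\sqrt\tau\,(2R-\zeta)}{1+\sqrt\tau\,(2R-\zeta)}
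\end{equation}
are rational, analytic and bounded by one in the upper half plane. By
Darlington's theorem~\cite{Darlington}, every such function is the reflection
amplitude of a causal lossless two-port.

We set the pump by $h^2=\tau^{3/2}$. Uniformly on the band,
$\tau Z=\zeta+O(\tau)$, $Y=\sqrt\tau\,(2R-\zeta)+O(\tau)$ and
$|Z|^2\theta^4=O(\tau)$. As $\tau\to0$, Eqs.~(\ref{eq:etaZY}) and (\ref{eq:nZY})
give
\[
\eta\to1-\Big(1-\frac{\re\zeta}R\Big)^2,\qquad
\frac{L}{\nu\tau}\,\frac n\eta\to\frac1{\re\zeta}.
\]
Now let $m\to\infty$ and then $\Omega\to\pi$. Both $R$ and $\re\zeta$ tend to 1,
uniformly on the band. In ordinary units, $\eta\to1$ and $n/(\nu B/v)\to1$ across
the whole band. Thus (c) is asymptotically sharp, even at unit efficiency.

{\bf Entanglement between atoms and the telecom photon.}
Let an atomic qubit and a photon be prepared in the state
$\ket\Phi=(\ket+\ket H+\ket-\ket V)/\sqrt2$, and let the photon reach the
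converter with probability $p$. The filter and the time gate admit $M$ noise modes
per polarization, over which we take $\eta$ and $n$ to be constant. Define
$x=Mn/(p\eta)$. We undo the fixed unitary rotation of the converter and neglect
dark counts and memory errors.

In the limit of a strongly attenuating link, the state heralded by a detection is
determined by the first-order correlations of the light. Before normalization it
is $p\eta\ket\Phi\bra\Phi+\frac12I\otimes\mathcal N$, where the polarization
matrix $\mathcal N$ of the noise has trace $2Mn$. This gives the familiar relation
(see, for example, Ref.~\cite{Liao})
\begin{equation}
F=\frac{1+x/2}{1+2x}. \label{eq:F}
\end{equation}

An ensemble source~\cite{DLCZ}, as used in Ref.~\cite{Ikuta}, ideally emits two
two-mode squeezed states, each with mean excitation number $\mu<1$. The signal and
noise then have weights $2\mu p\eta$ and $2Mn$. The one-pair component is
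$\ket\Phi$, with probability $2\mu/(1+\mu)^3$. The overlaps of the signal and
noise terms with $\ket\Phi$ are therefore $2\mu p\eta/(1+\mu)^3$ and
$\mu Mn/(1+\mu)^3$, and
\begin{equation}
F_{\rm ens}=\frac{\mu\,(1+x/2)}{(1+\mu)^3(\mu+x)}. \label{eq:Fens}
\end{equation}

Both fidelities decrease with $x$. By (b) and its sharpness, their suprema over
all passive polarization-insensitive converters of efficiency $\eta$ are obtained,
for narrowband photons, by setting
\begin{equation}
x=\frac{M\nu\alpha}{p}\times
\begin{cases}
1, & \eta\le1/2,\\
[4\eta(1-\eta)]^{-1}, & \eta\ge1/2.
\end{cases}
\end{equation}
Single-pass converters are confined to $x\ge M\nu/(pL)$. In the optimal converter
the absorption length $1/\alpha$ takes the place of the crystal length, and
raising the efficiency up to $1/2$ costs no fidelity.

As an illustration, take a single-pass link with a signal-to-noise ratio
$1/(2x)=32$, the value for the short fiber in Ref.~\cite{vanLeent}, and ascribe
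all of its noise to the converter. Equation~(\ref{eq:F}) gives an infidelity of
2.3\%. The factor of 7.5 in Table~\ref{tab} would lower it to about 0.3\%.

\section*{Discussion}
We have found the least noise of a passive polarization-insensitive converter at
each efficiency, for a medium described by Eqs.~(\ref{eq:model}) and
(\ref{eq:nu}). The limit is set by how far the input photon can be made to travel
in the crystal. The Sagnac converter of Ref.~\cite{Ikuta} and its successors fix
this distance at one crystal length. A mirror and a QWP remove that restriction
and keep the common path of the two polarizations. Cooling and a better choice of
wavelength reduce $\nu$, so their benefits multiply the gain found here.

The improvement is theoretical, and we claim no measured efficiency or fidelity.
A round-trip loss of a few percent favors a bulk crystal, because a waveguide
coupling loss near 10\%~\cite{vanLeent} would remove most of the gain. The weaker
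coupling in bulk is partly offset by the smaller conversion angle: $\kappa=0.08$
needs less than $1/30$ of the pump power for full single-pass conversion in the
same crystal. The cavity must be locked, and its residual birefringence and facet
reflections must be small on the scale of its linewidth. Noise generated directly
at the input wavelength is outside the model. It would leave the lower bounds
intact but could reduce the gain. Backscattering of the counter-propagating pump
increases $\nu$ by the same factor in the uniformly pumped Sagnac converter with
and without the mirror.

Limits (b) and (c) are each sharp, but we have not determined the exact trade-off
when absorption and bandwidth matter at once. For $v\approx1.3\times10^8$~m/s and
$B=10$~MHz, the length $v/B$ is 13~m, over 300 times the length of a 40-mm
crystal. Causality therefore leaves ample room to reduce the noise for the
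narrowband photons of atoms and ions.

\end{document}
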